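\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\bord{\partial\Omega}
\newcommand\Bd{\dot{\mathcal B}}
\newcommand\Sd{\dot{\mathcal S}}
\newcommand\Dd{\dot{\mathcal D}}
\newcommand\Kd{\dot{\mathcal K}}
\newcommand\Vd{\dot{\mathcal V}}
\newcommand\Wd{\dot{\mathcal W}}
\newcommand\Ed{\dot{\mathrm E}}
\newcommand\Hd{\dot{\mathrm H}}
\newcommand\Fd{\mathrm F}
\newcommand\one{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
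\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Layer potentials and smooth approximation of extension domains]{Sharp convergence of layer potentials and smooth approximation of two-sided extension domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the harmonic layer potentials converge along a sequence of two-sided extension domains if and only if the characteristic functions of the domains converge. The Neumann-Poincar\'e operators and Calder\'on projectors then converge as well. No uniform bound on the extension operators is needed, and we identify the statements which are equivalent to such a bound. We also prove that every two-sided extension domain of $\R^n$ is a limit of smooth domains with uniformly bounded interior and exterior extension operators. For a bounded planar domain the sequence can be taken increasing. In every dimension $n\ge3$, we construct a bounded domain for which it cannot.
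\end{abstract}

\maketitle

\section{Introduction}

We give a necessary and sufficient condition for the convergence of the harmonic layer potential operators along a sequence of two-sided extension domains: the characteristic functions must converge in $L^1_{\mathrm{loc}}$. This condition alone also yields the convergence of the Neumann-Poincar\'e operators and of the Calder\'on projectors. A uniform bound on the interior extension operators turns out to be equivalent to the convergence of one of the two associated Neumann series, and a uniform bound on the exterior ones to that of the other. We then decide when those bounds can be achieved by regular domains. Every two-sided extension domain is a limit of smooth domains satisfying both. On the other hand, in dimension $n\ge3$, there is a two-sided extension domain for which the interior bound fails along every approximation from inside by Lipschitz domains.

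Layer potentials on two-sided extension domains were defined by Claret, Hinz, Rozanova-Pierrat and Teplyaev~\cite{CHRT}. Their dependence on the domain was studied by Claret, Rozanova-Pierrat and Teplyaev~\cite{CRT}, whose work is our starting point. The main result there, \cite[Theorem 4.30]{CRT}, assumes that $\Omega_k$ increases to $\Omega$ and that the extension operators of $\Omega_k$ and of its exterior are bounded uniformly in $k$. It gives the convergence in $\dot H^1(\R^n)$ of the single layer potentials and of the two harmonic extensions of the double layer potentials. In \cite[Theorem 7.8]{CRT}, monotonicity is relaxed to convergence in the sense of compact sets, and both uniform bounds are kept. Two questions remain: whether the bounds are needed, and whether a given rough domain has regular approximations which satisfy them. We answer both.

For the first question, we write the layer potentials in terms of the projection of $L^2(\R^n,\R^n)$ onto gradients. This is a form of Poincar\'e's variational problem, as presented by Khavinson, Putinar and Shapiro~\cite{KPS} and used for varying inclusions by Bonnetier, Dapogny and Triki~\cite{BDT}. The closest use we know of is due to Jung~\cite[Theorem 5.10]{Jung}. With a similar representation and no uniform regularity, he treats the Neumann-Poincar\'e operators of domains converging in the sense of compact sets to a locally Lipschitz limit. Here the limit is any two-sided extension domain, the convergence of the domains is weaker, and the conditions are also shown to be necessary.

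The second question is geometric and takes up most of the paper. Lipschitz domains have smooth exhaustions of bounded Lipschitz character~\cite{Verchota}. In the plane, the level curves of a conformal map play the same role, see for instance~\cite{KRZ,SS}. Rajala~\cite{Rajala} approximates any bounded domain from inside and outside by uniform domains, with constants depending on the accuracy. None of these constructions gives uniform bounds for a general two-sided extension domain in dimension $n\ge3$. Thickening one side preserves its extension property, but thins the other side. We thicken both sides at once, by filling a layer around the boundary with two disjoint interlaced networks. Extension from connected periodic networks is a classical tool in homogenization~\cite{ACDP}; to transfer the extension property from the domain to the network, we use the measure density argument of Haj\l asz, Koskela and Tuominen~\cite{HKT}. Our counterexample is made of two Lipschitz domains touching along a Cantor set, in the spirit of the examples with two-sided boundary points in~\cite{GRT}. They communicate through small holes, as in the Neumann sieve~\cite{Damlamian}. All the holes together produce the extension property, but a Lipschitz subdomain can use only finitely many of them.

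The plan is the following. In Section~\ref{Sec:Lattice}, we construct smooth approximations with uniformly bounded extension operators, Theorem~\ref{Th:Approx}. In Section~\ref{Sec:Framework}, we recall the setting of~\cite{CHRT,CRT} and express the layer potentials in terms of vector fields. Section~\ref{Sec:CV} contains the criterion for the convergence of the layer potentials, Theorem~\ref{Th:Main}, and its counterpart for the boundary operators and Neumann series, Theorem~\ref{Th:NP}. In Section~\ref{Sec:Counter}, we show that the approximation cannot in general be made monotone, Theorem~\ref{Th:Counter}.

We work in $\R^n$, $n\ge2$, and write $|G|$ for Lebesgue's measure of $G$. The open ball of center $x$ and radius $r$ is $B_r(x)$, and $sB$ is the ball concentric with $B$ and $s$ times larger. The two sides of an open set $\Omega$ are $\Omega^+:=\Omega$ and $\Omega^-:=\R^n\setminus\overline\Omega$. The space $L^{1,2}(G)$ consists of the $u\in H^1_{\mathrm{loc}}(G)$ with $\nabla u\in L^2(G)$. Its quotient by locally constant functions is $\dot H^1(G)$, normed by $\|\nabla u\|_{L^2(G)}$. We say that $\Omega_k\to\Omega$ in the sense of characteristic functions if $\one_{\Omega_k}\to\one_\Omega$ in $L^1_{\mathrm{loc}}(\R^n)$. We say that $\Omega_k\to\Omega$ in the sense of compact sets if each compact subset of $\Omega^\pm$ lies in $\Omega_k^\pm$ for $k$ large. When $|\bord|=0$, the second convergence implies the first. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$.

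\section{Lattice approximation of extension domains}\label{Sec:Lattice}

The goal of this section is to approximate an arbitrary two-sided extension domain by smooth domains while controlling the extension operators on both sides.

\subsection{Extension constants and measure density}

\begin{definition}[Extension constant]
For a nonempty open set $G$, let $M(G)\in[1,\infty]$ be the least $M$ such that every $u\in L^{1,2}(G)$ has an extension $\bar u\in L^{1,2}(\R^n)$ with $\|\nabla\bar u\|_{L^2(\R^n)}\le M\|\nabla u\|_{L^2(G)}$.
\end{definition}

This constant is invariant under similarities. If it is finite, then $G$ is connected, as one sees by extending locally constant functions. The extension of least energy is then a linear operator $\Ed_G:\dot H^1(G)\to\dot H^1(\R^n)$ of norm $M(G)$, called the Dirichlet harmonic extension in~\cite{CRT}.

\begin{definition}[Two-sided admissible domain \cite{CHRT,CRT}]
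A domain $\Omega$, equal to the interior of its closure, is two-sided admissible if $\bord$ is nonempty and compact, $|\bord|=0$, and $M(\Omega^+)$ and $M(\Omega^-)$ are finite.
\end{definition}

The boundary is also required in~\cite{CRT} to have positive capacity, which is automatic since it disconnects $\R^n$. Exactly one of the two sides is bounded.

A domain $G$ is \emph{uniform} if there is $\varepsilon>0$ such that any $x,y\in G$ are joined by a curve in $G$ of length at most $|x-y|/\varepsilon$, all of whose points $z$ satisfy
\begin{equation}\label{Eq:Uniform}
\dist(z,\partial G)\ge\varepsilon\min(|z-x|,|z-y|).
\end{equation}
These are the $(\varepsilon,\infty)$-domains of Jones, and they satisfy $M(G)<\infty$, see~\cite{Jones,Chua}. Domains with compact Lipschitz boundary are uniform.

The next lemma is the measure density estimate of~\cite{HKT}. We repeat their argument to keep track of the constant.

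\begin{lemma}\label{Lem:Density}
Let $n\ge3$ and $M(G)\le M<\infty$. If $x\in\overline G$ and $2|B_r(x)|\le|G|$, then $|G\cap B_r(x)|\ge cM^{-n}r^n$.
\end{lemma}

\begin{proof}
The function $v(s):=|G\cap B_s(x)|$ is continuous and positive for $s>0$. Choose $r=r_0>r_1>\cdots$ with $v(r_j)=2^{-j}v(r)$, so that $r_j\to0$. Let $u$ be equal to $1$ on $B_{r_{j+1}}(x)$, to $0$ outside $B_{r_j}(x)$, and affine in the radius in between. The least energy extension $\bar u$ of $u|_G$ takes each of the values $0$ and $1$ on a set of measure at least $v(r_j)/2$. With $2^*=2n/(n-2)$, Sobolev's inequality gives
\[
c\,v(r_j)^{\frac12-\frac1n}\le\inf_{a\in\R}\|\bar u-a\|_{L^{2^*}(\R^n)}\le CM\frac{v(r_j)^{1/2}}{r_j-r_{j+1}}.
\]
Hence $r_j-r_{j+1}\le CM2^{-j/n}v(r)^{1/n}$, and it remains to sum over $j$.
\end{proof}

\subsection{Smooth open sets attached to subsets of the lattice}

Fix an even function $\rho\in C^\infty(\R)$, non-increasing on $[0,\infty)$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac34,\infty)$, such that $\rho(s)+\rho(1-s)=1$ on $[0,1]$. The functions $\psi_z(x):=\prod_i\rho(x_i-z_i)$, $z\in\Z^n$, form a partition of unity. For $S\subset\Z^n$ and $0<\tau<1$, set
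\[
\phi_S:=\sum_{z\in S}\psi_z,\qquad U_\tau(S):=\{\phi_S>\tau\}.
\]
Near a unit lattice cube $z+[0,1]^n$, the function $\phi_S$ depends only on which vertices of the cube belong to $S$. By Sard's theorem, we may therefore fix $t\in(0,1)$ which is a regular value of every $\phi_S$. Since $\phi_{\Z^n\setminus S}=1-\phi_S$, the same is true of $1-t$. The sets $U_t(S)$ and $U_{1-t}(S)$ have smooth boundaries, and
\begin{equation}\label{Eq:Complement}
U_t(S)^-=U_{1-t}(\Z^n\setminus S).
\end{equation}
A \emph{path in $S$} is a polygonal line, possibly reduced to a point, whose vertices are in $S$ and whose steps have length $1$.

\begin{lemma}\label{Lem:Local}
Let $S\subset\Z^n$, $\tau\in\{t,1-t\}$ and $U=U_\tau(S)$. Then:
\begin{enumerate}
\item[(i)] $U$ contains the $\frac14$-neighbourhood of every path in $S$;
\item[(ii)] every $g\in H^1(U)$ has an extension $\bar g$ with $\|\bar g\|_{H^1(\R^n)}\le C\|g\|_{H^1(U)}$;
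\item[(iii)] if every point of $S$ is joined to a set $Y\subset S$ by a path in $S$ of at most $n+1$ steps, then for all $g\in L^{1,2}(U)$,
\[
\int_Ug^2\le C\int_U|\nabla g|^2+C\sum_{y\in Y}\int_{B_{1/4}(y)}g^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Point (i) holds because $\phi_S=1$ on that neighbourhood.

For Point (ii), let $z\in\Z^n$ and $D_z:=U_\tau(S\cap(z+[-1,1]^n))$. This bounded smooth open set coincides with $U$ in $z+[-1,1]^n$, and there are finitely many such sets up to translation. The function $\psi_zg$ belongs to $H^1(D_z)$. Extend it to $H^1(\R^n)$, and multiply the result by a cut-off supported in $z+(-1,1)^n$ and equal to $1$ on the support of $\psi_z$. We obtain a function equal to $\psi_zg$ on $U$, of norm at most $C\|g\|_{H^1(U\cap(z+(-1,1)^n))}$. The sum over $z$ is the required extension.

For Point (iii), let $z\in\Z^n$, $x\in U\cap(z+[0,1]^n)$ and $U_z:=U_\tau(S\cap(z+[-n-2,n+2]^n))\subset U$. On the cube $z+[0,1]^n$, where $U_z$ and $U$ coincide, $\phi_S$ is monotone in each variable when the others are fixed. We can thus move the coordinates of $x$ one at a time to a vertex of the cube without decreasing $\phi_S$. That vertex belongs to $S$. By the hypothesis and Point (i), the component $D$ of $U_z$ containing $x$ contains a ball $B_{1/4}(y)$ with $y\in Y$. Up to translation there are finitely many pairs $(D,y)$, and each $D$ is a bounded smooth domain. Poincar\'e's inequality therefore gives
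\[
\int_Dg^2\le C\int_D|\nabla g|^2+C\int_{B_{1/4}(y)}g^2.
\]
We sum over those components and over $z$. The overlap is bounded.
\end{proof}

We now attach a network to an extension domain. Let $Z$ be one of the two lattices
\[
Z^+:=2\Z^n,\qquad Z^-:=2\Z^n+(1,\dots,1).
\]
Its \emph{cells} are the cubes $y+[0,2]^n$, $y\in Z$. For an open set $G$, let $X(G,Z)$ be the set of points of $\Z^n$ which lie on a one-dimensional edge of a cell meeting $\overline G$. The following proposition shows that $U_\tau(S)$ inherits the extension property of $G$ as soon as $S$ contains this network and stays attached to it. Neither of the sets $G$ and $U_\tau(S)$ has to contain the other.

\begin{proposition}\label{Prop:Transfer}
Let $n\ge3$, $M:=M(G)<\infty$ and $|G|\ge2|B_1(0)|$. Assume that $X(G,Z)\subset S\subset\Z^n$, and that every point of $S$ is joined to $X(G,Z)$ by a path in $S$ of at most $n$ steps. Then $M(U_\tau(S))\le CM^{n/2}$ for $\tau\in\{t,1-t\}$.
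\end{proposition}

\begin{proof}
Write $U=U_\tau(S)$ and let $u\in L^{1,2}(U)$. Let $\mathcal G$ be the family of cells meeting $\overline G$, and $Y$ the set of their vertices. The hypothesis of Lemma~\ref{Lem:Local}, Point (iii), holds for $Y$. For $y\in Y$, let $a_y$ be the mean of $u$ on $B_{1/4}(y)$. If $[y,y']$ is an edge of a cell of $\mathcal G$, its $\frac14$-neighbourhood $N_{yy'}$ lies in $U$, and Poincar\'e's inequality gives
\begin{equation}\label{Eq:Edge}
|a_y-a_{y'}|^2\le C\int_{N_{yy'}}|\nabla u|^2.
\end{equation}
Let $w$ be the continuous function on the union of the cells of $\mathcal G$ which is affine in each variable on each cell and satisfies $w(y)=a_y$ on $Y$. It is locally Lipschitz on $G$, and $\|\nabla w\|_{L^2(G)}\le C\|\nabla u\|_{L^2(U)}$ by~\eqref{Eq:Edge}. Hence $w|_G$ has an extension $\bar w$ with
\begin{equation}\label{Eq:wbar}
\|\nabla\bar w\|_{L^2(\R^n)}\le CM\|\nabla u\|_{L^2(U)}.
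\end{equation}

Let us show that $\bar w$ is close to $u$ on $U$. Fix $y\in Y$ and set $B^y:=B_{5\sqrt n}(y)$ and $e_y:=\|\nabla u\|_{L^2(U\cap B^y)}$. Choose a cell $Q\in\mathcal G$ with vertex $y$ and a point $x_y\in Q\cap\overline G$. By Lemma~\ref{Lem:Density}, the set $G_y:=G\cap B_1(x_y)$ has measure at least $cM^{-n}$. Each of its points lies in a cell of $\mathcal G$ at distance less than $2$ from $Q$, and such a cell shares a vertex with $Q$. Using~\eqref{Eq:Edge} along the edges of those two cells, we get
\[
|\bar w-a_y|=|w-a_y|\le Ce_y\quad\text{a.e. on }G_y.
\]
Let $m_y$ be the mean of $\bar w$ on $B^y$. By the Sobolev-Poincar\'e inequality,
\[
|a_y-m_y|\le Ce_y+|G_y|^{-1/2^*}\|\bar w-m_y\|_{L^{2^*}(B^y)}\le Ce_y+CM^{\frac{n-2}2}\|\nabla\bar w\|_{L^2(B^y)}.
\]
Together with Poincar\'e's inequality for $u$ on $B_{1/4}(y)$ and for $\bar w$ on $B^y$, this yields
\[
\int_{B_{1/4}(y)}|u-\bar w|^2\le Ce_y^2+CM^{n-2}\int_{B^y}|\nabla\bar w|^2.
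\]
Summing over $y$, and using~\eqref{Eq:wbar} and Lemma~\ref{Lem:Local}, Point (iii), we find that $g:=u-\bar w|_U$ satisfies $\|g\|_{H^1(U)}\le CM^{n/2}\|\nabla u\|_{L^2(U)}$. If $\bar g$ is given by Point (ii) of that lemma, then $\bar w+\bar g$ extends $u$ with the stated bound.
\end{proof}

\subsection{Approximation of two-sided admissible domains}

In dimension $n\ge3$, the networks drawn on $Z^+$ and on $Z^-$ never meet. We can therefore apply Proposition~\ref{Prop:Transfer} to both sides of a domain simultaneously.

\begin{theorem}[Smooth approximation with uniformly bounded extensions]\label{Th:Approx}
Let $n\ge3$ and let $\Omega$ be a two-sided admissible domain. For every small enough $h>0$, there is a two-sided admissible domain $\Omega_h$ with $C^\infty$ boundary such that:
\begin{enumerate}
\item[(i)] $M(\Omega_h^+)\le CM(\Omega^+)^{n/2}$ and $M(\Omega_h^-)\le CM(\Omega^-)^{n/2}$;
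\item[(ii)] the symmetric difference $\Omega_h\triangle\Omega$ lies within distance $Ch$ of $\bord$, and the Hausdorff distance between $\bord_h$ and $\bord$ is at most $Ch$.
\end{enumerate}
In particular, $\Omega_h\to\Omega$ in the sense of compact sets and of characteristic functions.
\end{theorem}

\begin{proof}
Let $G^\pm:=h^{-1}\Omega^\pm$, with $h$ so small that $|G^\pm|\ge2|B_1(0)|$, and let $X^\pm:=X(G^\pm,Z^\pm)$. A point of $X^+$ has at most one odd coordinate, and a point of $X^-$ at most one even coordinate. Since $n\ge3$, the two sets are disjoint. Let $d^\pm(z)$ be the $\ell^1$ distance from $z\in\Z^n$ to $X^\pm$, and define
\[
S^+:=\{z\in\Z^n\mid d^+(z)\le d^-(z)\},\qquad S^-:=\Z^n\setminus S^+.
\]
Then $X^\pm\subset S^\pm$. If $z\in\overline{G^\pm}$, then $d^\pm(z)\le n$. Since the two closures cover $\R^n$, we have $\min(d^+,d^-)\le n$, hence $d^\pm\le n$ on $S^\pm$. Along a shortest path from $z\in S^\pm$ to $X^\pm$, each step lowers $d^\pm$ by one and $d^\mp$ by at most one, so the path stays in $S^\pm$. Set $U:=U_t(S^+)$. By~\eqref{Eq:Complement} and Proposition~\ref{Prop:Transfer}, $M(U^\pm)\le CM(G^\pm)^{n/2}$. In particular, both sides of $U$ are connected.

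The set $\overline{U^\pm}$ lies within distance $C$ of $S^\pm$, hence of $G^\pm$. A point of $U\triangle G^+$ or of $\partial U$ is therefore within distance $C$ of both $G^+$ and $G^-$, and so of $\partial G^+$. Conversely, a point of $\partial G^+$ is within distance $C$ of $X^+\subset U^+$ and of $X^-\subset U^-$, and so of $\partial U$. The domain $\Omega_h:=hU$ has the required properties.
\end{proof}

The domains above are not nested. The next proposition records what can be obtained with an increasing sequence. Its planar part is classical.

\begin{proposition}\label{Prop:Exhaustion}
Let $\Omega$ be a bounded two-sided admissible domain. There are smooth two-sided admissible domains $\Omega_k\Subset\Omega_{k+1}$ with union $\Omega$ such that $\sup_kM(\Omega_k^-)<\infty$. If $n=2$, one can also ensure $\sup_kM(\Omega_k^+)<\infty$.
\end{proposition}

\begin{proof}
Let $n\ge3$ and keep the notation $G^\pm=h^{-1}\Omega^\pm$. Let $S$ consist of all the points of $\Z^n$ in the cells of $Z^-$ meeting $\overline{G^-}$, and let $U:=U_t(S)$. Then $U$ contains $\overline{G^-}$, lies within distance $C$ of it, and satisfies $M(U)\le CM(\Omega^-)^{n/2}$ by Proposition~\ref{Prop:Transfer}. Fix $x_0\in\Omega$ and, for $h$ small, let $D$ be the component of $U^-$ containing $x_0/h$. The finitely many components of $U^-$ have disjoint closures. Hence $D^-$ and $\overline D\cup U$ are open sets which cover $\R^n$ and have intersection $U$. We can thus extend $u\in L^{1,2}(D^-)$ by using an extension of $u|_U$ on $\overline D$, and $M(D^-)^2\le1+M(U)^2$. Moreover $hD\Subset\Omega$, and every compact connected subset of $\Omega$ containing $x_0$ lies in $hD$ for $h$ small. A sequence $h_k$ decreasing fast enough to $0$ gives the result.

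Let $n=2$. The complement of $\Omega$ is connected, so $\Omega$ is a simply connected $\dot H^1$-extension domain, that is, a quasidisk~\cite{VGL,Jones}. A conformal map from $B_1(0)$ onto $\Omega$ then extends to a $K$-quasiconformal homeomorphism $\varphi$ of the plane~\cite{Ahlfors}. Composition with $\varphi^{\pm1}$ multiplies Dirichlet integrals by at most $K$, and both sides of a circle have extension constant at most $\sqrt2$, by inversion. Hence both sides of $\varphi(B_r(0))$, $r<1$, have extension constant at most $\sqrt2K$.
\end{proof}

\section{Functional framework}\label{Sec:Framework}

We now recall the operators of~\cite{CHRT,CRT} and the way they are compared on different domains, and rewrite them in a fixed space of vector fields.

\subsection{Traces, layer potentials and gradient fields}

Let $\Omega$ be two-sided admissible. The trace $\Tr u$ of $u\in\dot H^1(\R^n)$ is the restriction to $\bord$ of a quasi-continuous representative, modulo constants. The space of all traces is $\Bd=\Bd(\bord)$. The trace of $u$ is determined by $u|_{\Omega^+}$, and also by $u|_{\Omega^-}$, see \cite[Proposition 2.2]{CHRT}. This defines the interior and exterior traces $\Tr_{\mathrm i}$ and $\Tr_{\mathrm e}$ on $\dot H^1(\R^n\setminus\bord)$. A function vanishing quasi-everywhere on $\bord$ restricts to an $H^1_0$ function on the bounded side \cite[Section 2.2]{CHRT}. Consequently,
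\[
\ker\Tr=N^+\oplus N^-,\qquad N^\pm:=\{u\in\dot H^1(\R^n)\mid\nabla u=\one_{\Omega^\pm}\nabla u\}.
\]
Let $V$ be the orthogonal complement of that kernel, and $\Hd:\Bd\to V$ the inverse of $\Tr|_V$. The elements of $V$ are harmonic off $\bord$. (Harmonic extensions are always those of least energy, so they carry no flux at infinity.) As in~\cite{CRT}, the space $\Bd$ carries the interior trace norm, for which
\[
\Fd:\Bd\to L^2(\R^n,\R^n),\qquad\Fd f:=\one_\Omega\nabla\Hd f,
\]
is an isometry. The Riesz isometry $\dot\Lambda:\Bd\to\Bd'$ is the Poincar\'e-Steklov operator. It satisfies $\langle\dot\Lambda f,\Tr v\rangle=\int\Fd f\cdot\nabla v$ for all $v\in\dot H^1(\R^n)$.

Let $P$ be the orthogonal projection of $L^2(\R^n,\R^n)$ onto $\nabla\dot H^1(\R^n)$. The gradient of an element of $\dot H^1(\R^n\setminus\bord)$ is taken on each side and regarded as an element of $L^2(\R^n,\R^n)$. The layer potentials $\Sd g\in\dot H^1(\R^n)$ and $\Dd f\in\dot H^1(\R^n\setminus\bord)$ of $g\in\Bd'$ and $f\in\Bd$ are the unique weak solutions of the transmission problems
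\begin{gather}
\int_{\R^n}\nabla\Sd g\cdot\nabla v=\langle g,\Tr v\rangle\quad\text{for all }v\in\dot H^1(\R^n),\label{Eq:DefS}\\
(\Tr_{\mathrm i}-\Tr_{\mathrm e})\Dd f=-f\quad\text{and}\quad P\nabla\Dd f=0,\label{Eq:DefD}
\end{gather}
see~\cite{CHRT} and \cite[Lemma 4.1]{CRT}. The Neumann-Poincar\'e operator is $\Kd:=\frac12(\Tr_{\mathrm i}+\Tr_{\mathrm e})\Dd$. With $\Vd:=\Tr\Sd$ and $\Wd:=-\dot\Lambda\Tr_{\mathrm i}\Dd$, the Calder\'on projectors are, with the signs of~\cite{CRT},
\[
\pm\frac12I+\begin{pmatrix}-\Kd&\Vd\\ \Wd&\Kd^*\end{pmatrix}\quad\text{on }\Bd\times\Bd'.
\]

\begin{lemma}\label{Lem:Fields}
Let $u\in\dot H^1(\R^n)$, $f=\Tr u$ and $A:=\frac12I+\Kd$. Then
\begin{gather}
\nabla\Sd\dot\Lambda f=P\Fd f,\qquad\nabla\Dd f=(P-I)\Fd f=(P-I)(\one_\Omega\nabla u),\label{Eq:Fields}\\
\Ed_{\Omega^-}(\Dd f|_{\Omega^-})=\Sd\dot\Lambda f=\Hd Af,\qquad\Ed_{\Omega}(\Dd f|_\Omega)=\Sd\dot\Lambda f-\Hd f.\label{Eq:Ext}
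\end{gather}
Moreover $\|\Hd\|=M(\Omega^+)$, the operator $A$ is self-adjoint on $\Bd$, and
\begin{equation}\label{Eq:Spectrum}
\min\sigma(A)=M(\Omega^+)^{-2},\qquad\max\sigma(A)=1-M(\Omega^-)^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Define Poincar\'e's variational operator $T$ on $\dot H^1(\R^n)$ by $\nabla Tv=P(\one_\Omega\nabla v)$. It is self-adjoint, $0\le T\le I$, and it equals $I$ on $N^+$ and $0$ on $N^-$. Hence it preserves $V$. By~\eqref{Eq:DefS}, $\Sd\dot\Lambda f=T\Hd f$. The function equal to $T\Hd f-\Hd f$ on $\Omega^+$ and to $T\Hd f$ on $\Omega^-$ solves~\eqref{Eq:DefD}, so it is $\Dd f$. Taking traces gives $\Hd A=T\Hd$. The field $\one_\Omega\nabla u-\Fd f$ is the gradient of the component of $u$ in $N^+$, and is annihilated by $P-I$. This proves~\eqref{Eq:Fields}.

The least energy extensions from $\Omega^\pm$ are the functions orthogonal to $N^\mp$, that is, the elements of $V\oplus N^\pm$. This proves~\eqref{Eq:Ext}. Since $\langle Tv,v\rangle=\int_\Omega|\nabla v|^2$, it also shows that
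\[
M(\Omega^+)^{-2}=\min\sigma(T|_V)=\|\Hd\|^{-2},\qquad M(\Omega^-)^{-2}=\min\sigma((I-T)|_V).
\]
In particular $T|_V$ is invertible, and $T^{1/2}\Hd:\Bd\to V$ is a unitary map which intertwines $A$ and $T|_V$. The remaining assertions follow.
\end{proof}

\subsection{Convergence along sequences of trace spaces}

Let $\Omega$ and $\Omega_k$, $k\in\N$, be two-sided admissible. Objects attached to $\Omega_k$ carry the index $k$. Following~\cite{CRT}, we compare the trace spaces and their duals by means of
\[
J_k:=\Tr_k\Hd:\Bd\to\Bd_k,\qquad\Xi_k:=\dot\Lambda_kJ_k\dot\Lambda^{-1}:\Bd'\to\Bd_k'.
\]

\begin{definition}[Convergence of boundary data and operators]
We write $f_k\to f$ if $\|f_k-J_kf\|_{\Bd_k}\to0$, and $g_k\to g$ if $\|g_k-\Xi_kg\|_{\Bd_k'}\to0$. Bounded operators $L_k$ between those spaces converge to $L$ if $x_k\to x$ implies $L_kx_k\to Lx$.
\end{definition}

When $\|J_kf\|\to\|f\|$ for all $f$, this is the convergence of Kuwae and Shioya~\cite{KS} used in~\cite{CRT}. Note that $g_k\to g$ means $\dot\Lambda_k^{-1}g_k\to\dot\Lambda^{-1}g$. We will also use that, for bounded operators $L_k$ defined on $\Bd_k$,
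\begin{equation}\label{Eq:UB}
\big(\|L_ke_k\|\to0\ \text{ whenever }\ \|e_k\|_{\Bd_k}\to0\big)\quad\iff\quad\sup_k\|L_k\|<\infty.
\end{equation}
Indeed, if $\|L_k\|\to\infty$ along a subsequence, take there $\|e_k\|=2/\|L_k\|$ with $\|L_ke_k\|\ge1$, and $e_k=0$ elsewhere.

\section{Convergence of layer potential operators without uniform bounds}\label{Sec:CV}

In this section, $\Omega$ and $\Omega_k$, $k\in\N$, are arbitrary two-sided admissible domains. If $\Omega_k\to\Omega$ in the sense of characteristic functions, then multiplication by $\one_{\Omega_k^\pm}$ converges strongly on $L^2(\R^n,\R^n)$ to multiplication by $\one_{\Omega^\pm}$. This is the only information on the domains that we will use.

\subsection{Convergence of single and double layer potentials}

We first translate the convergence of boundary data into that of fields.

\begin{lemma}\label{Lem:Data}
Assume that $\Omega_k\to\Omega$ in the sense of characteristic functions, and let $f\in\Bd$. Then $\Hd_kJ_kf\to\Hd f$ in $\dot H^1(\R^n)$, and $\|J_kf\|_{\Bd_k}\to\|f\|_{\Bd}$. For $f_k\in\Bd_k$,
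\[
f_k\to f\quad\iff\quad\Fd_kf_k\to\Fd f\ \text{ in }L^2(\R^n,\R^n).
\]
\end{lemma}

\begin{proof}
Decompose $u:=\Hd f$ orthogonally as $u=\Hd_kJ_kf+w_k^++w_k^-$, with $w_k^\pm\in N_k^\pm$. The sequences $(w_k^\pm)$ are bounded and $\nabla w_k^\pm=\one_{\Omega_k^\pm}\nabla w_k^\pm$. Their weak cluster points thus belong to $N^\pm$, and are orthogonal to $u$. Therefore $\|w_k^\pm\|^2=\langle u,w_k^\pm\rangle\to0$, which is the first assertion. It follows that $\Fd_kJ_kf\to\Fd f$. Since $\Fd_k$ and $\Fd$ are isometries, the other two assertions hold.
\end{proof}

\begin{theorem}[Sharp convergence of the harmonic layer potentials]\label{Th:Main}
Let $\Omega$ and $\Omega_k$, $k\in\N$, be two-sided admissible domains. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Omega_k\to\Omega$ in the sense of characteristic functions;
\item[(b)] $\nabla\Dd_kf_k\to\nabla\Dd f$ in $L^2(\R^n,\R^n)$ whenever $f_k\to f$.
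\end{enumerate}
If they hold, then:
\begin{enumerate}
\item[(i)] $\Sd_kg_k\to\Sd g$ in $\dot H^1(\R^n)$ whenever $g_k\to g$;
\item[(ii)] $\Ed_{\Omega_k^-}(\Dd_kf_k|_{\Omega_k^-})\to\Ed_{\Omega^-}(\Dd f|_{\Omega^-})$ in $\dot H^1(\R^n)$ whenever $f_k\to f$;
\item[(iii)] for a given sequence $f_k\to f$, the convergence
\begin{equation}\label{Eq:Interior}
\Ed_{\Omega_k}(\Dd_kf_k|_{\Omega_k})\to\Ed_\Omega(\Dd f|_\Omega)\quad\text{in }\dot H^1(\R^n)
\end{equation}
holds if and only if $\|\Hd_k(f_k-J_kf)\|_{\dot H^1(\R^n)}\to0$. It holds for all convergent sequences if and only if $\sup_kM(\Omega_k^+)<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). Since $P$ does not depend on the domain, (b) and Point (i) follow from Lemma~\ref{Lem:Data} and~\eqref{Eq:Fields}. Point (ii) then follows from~\eqref{Eq:Ext}. By~\eqref{Eq:Ext} again, \eqref{Eq:Interior} is equivalent to $\Hd_kf_k\to\Hd f$, hence to $\Hd_k(f_k-J_kf)\to0$ by Lemma~\ref{Lem:Data}. The end of Point (iii) follows from~\eqref{Eq:UB} and $\|\Hd_k\|=M(\Omega_k^+)$.

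Assume (b). Let $\theta$ be a weak-$*$ cluster point of $(\one_{\Omega_k}-\one_\Omega)$ in $L^\infty(\R^n)$. These functions are non-positive on $\Omega^+$ and non-negative on $\Omega^-$, so (a) will follow if we prove that $\theta=0$. For $u\in V$, apply (b) to $f=\Tr u$ and $f_k=J_kf=\Tr_ku$. By~\eqref{Eq:Fields},
\begin{equation}\label{Eq:Theta}
\theta\nabla u\in\nabla\dot H^1(\R^n)\quad\text{for all }u\in V.
\end{equation}

Let $x\in\Omega^\pm$ and $y\in\Omega^\mp$. Let $\eta\in C_c^\infty(\R^n)$ be radial about $y$, of integral $1$, and supported in a ball contained in $\Omega^\mp$. Let $\Gamma$ be the fundamental solution of $-\Delta$, and $v_i:=\partial_i\Gamma*\eta$ for $1\le i\le n$. For $w\in N^\pm$ we have $\langle v_i,w\rangle=-\int\eta\,\partial_iw=0$. The projection $u_i$ of $v_i$ on $V$ therefore satisfies $\nabla u_i=\nabla v_i=\nabla\partial_i\Gamma(\cdot-y)$ on $\Omega^\pm$. The Hessian of $\Gamma$ is invertible away from the origin, so $du_1,\dots,du_n$ is a smooth frame near $x$. By~\eqref{Eq:Theta}, $d\theta\wedge du_i=0$ there for all $i$, in the sense of distributions. Since $n\ge2$, this forces $d\theta=0$ near $x$.

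Thus $\theta$ is equal to a constant $\theta^\pm$ on $\Omega^\pm$, with $\theta^+\le0\le\theta^-$. If $\theta^+\ne\theta^-$, then~\eqref{Eq:Theta} shows that for every $u\in V$ there is $w\in N^+$ with $\one_\Omega\nabla u=\nabla w$. Then $\int_\Omega|\nabla u|^2=\langle u,w\rangle=0$, which is false for the functions $u_i$ associated with a point $x\in\Omega$. Hence $\theta^+=\theta^-=0$.
\end{proof}

\begin{remark}
Theorem~\ref{Th:Main} contains \cite[Theorems 4.30 and 7.8]{CRT}. By Point (iii), all the conclusions of those theorems hold without any uniform bound if the convergence of the traces is measured in the symmetric norm $\|\Hd_k\cdot\|_{\dot H^1(\R^n)}$ of \cite[Section 6]{CRT}. If $\Omega_k\subset\Omega$, then $N_k^+\subset N^+$ and $\Fd_kJ_kf=\one_{\Omega_k}\nabla\Hd f$, so that~\eqref{Eq:Fields} gives the exact error:
\[
\|\Sd_k\dot\Lambda_kf_k-\Sd\dot\Lambda f\|^2_{\dot H^1(\R^n)}+\|\nabla\Dd_kf_k-\nabla\Dd f\|_{L^2}^2=\|f_k-J_kf\|_{\Bd_k}^2+\int_{\Omega\setminus\Omega_k}|\nabla\Hd f|^2.
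\]
\end{remark}

\subsection{Convergence of boundary operators and of Neumann series}

The next theorem removes the uniform bounds from \cite[Corollary 4.31]{CRT}. It also shows that the series $\sum_\ell(\frac12I+\Kd_k)^\ell$ of \cite[Theorem 4.36]{CRT} requires exactly one of them.

\begin{theorem}[Boundary operators and Neumann series]\label{Th:NP}
Let $\Omega$ and $\Omega_k$, $k\in\N$, be two-sided admissible domains such that $\Omega_k\to\Omega$ in the sense of characteristic functions. Then:
\begin{enumerate}
\item[(i)] $\Kd_k$, $\Kd_k^*$, $\Vd_k$, $\Wd_k$ and the Calder\'on projectors converge to their counterparts for $\Omega$;
\item[(ii)] $\varphi(\Kd_k)\to\varphi(\Kd)$ for every continuous function $\varphi$ on $[-\frac12,\frac12]$;
\item[(iii)] for each choice of sign,
\[
\sum_{\ell=0}^\infty\Big(\frac12I\mp\Kd_k\Big)^\ell\xrightarrow[k\to\infty]{}\sum_{\ell=0}^\infty\Big(\frac12I\mp\Kd\Big)^\ell\quad\iff\quad\sup_kM(\Omega_k^\pm)<\infty.
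\]
\end{enumerate}
\end{theorem}

\begin{proof}
If $f_k\to f$, then Lemmas~\ref{Lem:Fields} and~\ref{Lem:Data} give
\[
\Fd_kA_kf_k=\one_{\Omega_k}P\Fd_kf_k\longrightarrow\one_\Omega P\Fd f=\Fd Af.
\]
Hence $A_k\to A$. Point (i) follows, because $\Kd^*=\dot\Lambda\Kd\dot\Lambda^{-1}$, $\Vd=A\dot\Lambda^{-1}$ and $\Wd=\dot\Lambda(I-A)$. Point (ii) holds for polynomials by Point (i). It extends to continuous functions by uniform approximation, since all the operators are self-adjoint with spectrum in $[-\frac12,\frac12]$.

By~\eqref{Eq:Spectrum}, the series in Point (iii) has sum $(\frac12I\pm\Kd_k)^{-1}$, whose norm is $M(\Omega_k^\pm)^2$. If these operators converge, their norms are bounded by~\eqref{Eq:UB}. Conversely, if the norms are bounded, there is $\varepsilon>0$ such that the spectra of $\frac12I\pm\Kd_k$ and $\frac12I\pm\Kd$ lie in $[\varepsilon,1]$. We then apply Point (ii) to $\varphi(s)=1/\max(\varepsilon,\frac12\pm s)$.
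\end{proof}

Combined with Section~\ref{Sec:Lattice}, those results show that the variational operators of any two-sided admissible domain are limits of classical ones.

\begin{corollary}\label{Cor:Smooth}
Every two-sided admissible domain is the limit, in the sense of compact sets, of smooth two-sided admissible domains along which all the convergences of Theorems~\ref{Th:Main} and~\ref{Th:NP} hold. This includes~\eqref{Eq:Interior} for all convergent data, and the convergence of both Neumann series.
\end{corollary}

\begin{proof}
If $n\ge3$, use Theorem~\ref{Th:Approx}. If $n=2$, apply Proposition~\ref{Prop:Exhaustion} to the bounded side.
\end{proof}

\begin{remark}
By Theorem~\ref{Th:NP}, Point (ii), every point of $\sigma(\Kd)$ is a limit of points of $\sigma(\Kd_k)$. With~\eqref{Eq:Spectrum}, this gives $M(\Omega^\pm)\le\liminf_kM(\Omega_k^\pm)$. The exponent $n/2$ in Theorem~\ref{Th:Approx} thus cannot be lowered below $1$. We do not know its best value.
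\end{remark}

\section{Failure of monotone approximation}\label{Sec:Counter}

It remains to decide whether the sequence in Corollary~\ref{Cor:Smooth} can be chosen increasing, as in \cite[Theorem 4.30]{CRT}. For a bounded planar domain, it can, by Proposition~\ref{Prop:Exhaustion}. In this section $n\ge3$, and we show that the answer is negative.

\subsection{Construction of the domain}

Write $x=(x',x_n)$ and identify $x'$ with $(x',0)$. Fix $\lambda=\lambda(n)\in(0,\frac12)$ so close to $\frac12$ that
\[
\beta:=2^{n-1}\lambda^{n-2}>1.
\]
The \emph{children} of a cube $Q=a_Q+[-\ell_Q,\ell_Q]^n$ are the $2^{n-1}$ cubes
\[
a_Q+\tfrac12\ell_Q(\pm1,\dots,\pm1,0)+[-\lambda\ell_Q,\lambda\ell_Q]^n.
\]
They are pairwise disjoint and lie in the interior of $Q$. Starting from $Q_0=[-1,1]^n$, we obtain the families $\mathcal Q_j$ of cubes of generation $j\ge0$, for which $\ell_Q=\lambda^j$ and
\begin{equation}\label{Eq:Beta}
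\sum_{Q\in\mathcal Q_j}\ell_Q^{n-2}=\beta^j.
\end{equation}
Let $R_Q$ be the interior of $Q$ with its children removed. The sets $R_Q$ are similar Lipschitz domains, pairwise disjoint, and they cover $Q_0$ up to a null set.

Let $\Sigma\subset\{x_n=0\}$ be the closure of the set of all centers $a_Q$, and $\delta(x):=\dist(x,\Sigma)$. The set $\Sigma$ consists of the centers and of a Cantor set. Its $(n-1)$-dimensional Hausdorff measure is zero, because $2\lambda<1$. Its projection $\Sigma_1$ on any of the first $n-1$ axes is a central Cantor set of ratio $\lambda$, together with the midpoints of its gaps. In particular,
\begin{equation}\label{Eq:Porous}
\text{every interval of length $s$ contains a point at distance at least $cs$ from $\Sigma_1$.}
\end{equation}
Set $\kappa:=(1-2\lambda)/8$ and, for $Q\in\mathcal Q_j$,
\[
B_Q:=B_{\kappa\ell_Q}(a_Q),\qquad b_Q:=B_{r_Q}(a_Q),\qquad r_Q:=\frac{\kappa\ell_Q}{j+4}.
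\]
Then $4B_Q\subset R_Q$ and $\Sigma\cap R_Q=\{a_Q\}$. For every $Q$, the set $\Sigma\cap Q$ lies in the concentric cube of half side $\ell_Q/(2-2\lambda)<\ell_Q$, and $\Sigma\setminus Q$ is at distance at least $4\kappa\ell_Q$ from $Q$. Hence
\begin{equation}\label{Eq:Delta}
\delta(x)=|x-a_Q|\ \text{ on }2B_Q,\qquad\delta(x)\ge c|x-a_Q|\ \text{ on }R_Q.
\end{equation}
With $L:=6\sqrt n$, define
\begin{equation}\label{Eq:Omega}
\begin{gathered}
\Omega^\uparrow:=\{\delta(x')<x_n<L\},\qquad\Omega^\downarrow:=\{\delta(x')<-x_n<L\},\\
\Omega:=\Omega^\uparrow\cup\Omega^\downarrow\cup\bigcup_Qb_Q.
\end{gathered}
\end{equation}
The set $\Omega^\uparrow$ is the union of the convex sets $\{|x'-a|<x_n<L\}$, $a\in\Sigma$, which all contain the ball $B_{\sqrt n}((0,4\sqrt n))$. Being bounded and star-shaped with respect to a ball, it is a Lipschitz domain \cite[Section 1.1.8]{Mazya}, and its exterior is connected. The same holds for $\Omega^\downarrow$. By~\eqref{Eq:Delta}, inside $2B_Q$ the set $\Omega$ is the union of $b_Q$ and of the double cone $\{|x'-a_Q|<|x_n|\}$. The balls $B_Q$ accumulate only on the Cantor set, which is contained in $\bord$ and in the closure of $\Omega^-$. It follows that $\Omega$ is a bounded domain, equal to the interior of its closure, with $|\bord|=0$ and $|\Omega|>2|B_1(0)|$. It meets $\{x_n=0\}$ only inside the balls $b_Q$.

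\subsection{Extension from the exterior domain}

\begin{lemma}\label{Lem:Wall}
The set $W:=\{|x_n|<\delta(x')\}$ is a uniform domain.
\end{lemma}

\begin{proof}
For $z\in W$ we have $\dist(z,\partial W)\ge(\delta(z')-|z_n|)/\sqrt2$. Let $x,y\in W$ and $d:=|x-y|$.

Assume first that $x_n=y_n=0$. If $\max(\delta(x),\delta(y))\ge2d$, we use the segment $[x,y]$. Otherwise, for $i\in\{1,2\}$, call a point $(i,s)$-free if its $i$-th coordinate is at distance at least $s$ from $\Sigma_1$. Such a point satisfies $\delta\ge s$. By~\eqref{Eq:Porous}, changing $x_1$ by at most $\delta(x)/2$ leads to a $(1,c\delta(x))$-free point. From an $(i,s)$-free point, changing the coordinate of index $3-i$ by at most $Cs$ leads to a $(3-i,2s)$-free point, and $\delta\ge s$ along the way. Iterating, we reach a $(1,d)$-free point $x^*$ by a curve of length at most $Cd$ on which $\delta(z)\ge c|z-x|$. In the same way, we join $y$ to a $(2,d)$-free point $y^*$. The two segments from $x^*$ to $y^*$ through $(x_1^*,y_2^*,\dots,y_{n-1}^*,0)$ have length at most $Cd$, and $\delta\ge d$ on them. The resulting curve satisfies~\eqref{Eq:Uniform}.

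Assume next that $|x_n|,|y_n|\le3d$. Join $x$ to $x'$ and $y$ to $y'$ vertically, and $x'$ to $y'$ as above. On $[x,x']$ we have $\delta(z')-|z_n|\ge|z-x|$, and similarly on $[y,y']$. At a point $z$ of the horizontal part where, say, $\delta(z)\ge c|z-x'|$, we have
\[
|z-x|\le|z-x'|+\delta(x')\le2|z-x'|+\delta(z)\le C\delta(z).
\]

In the remaining case, $x_n$ and $y_n$ have the same sign and modulus larger than $2d$. Move both points vertically by $2d$ towards $\{x_n=0\}$. The new points are at distance at least $\sqrt2d$ from $\partial W$, and we join them by a segment, which has length $d$.
\end{proof}

\begin{proposition}\label{Prop:Exterior}
The domain~\eqref{Eq:Omega} satisfies $M(\Omega^-)<\infty$.
\end{proposition}

\begin{proof}
Let $u\in L^{1,2}(\Omega^-)$, and let $O$ be the exterior of $\Omega^\uparrow\cup\Omega^\downarrow$, so that $\Omega^-=O\setminus\bigcup_Q\overline{b_Q}$. The sets
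\[
\Omega^-\cap2b_Q=\{r_Q<|x-a_Q|<2r_Q,\ |x_n|<|x'-a_Q|\}
\]
are similar to each other, Lipschitz, and connected since $n\ge3$. Extending $u$ from each of them to $O\cap2b_Q$, we obtain an extension to $O$, still denoted by $u$, with comparable energy.

We have $W\subset O$, and the two sets coincide in $\{|x_n|<L\}$. Let $v$ be an extension of $u|_W$ given by Lemma~\ref{Lem:Wall}. Then $u-v$ vanishes on $O\cap\{|x_n|<L\}$. On the exterior of $\Omega^\uparrow$, consider the function equal to $u-v$ where $x_n>0$ and to $0$ where $x_n<L$. It has finite energy, and since $\Omega^\uparrow$ is Lipschitz, it has an extension $g^\uparrow$ to $\R^n$. Define $g^\downarrow$ symmetrically. Then $v+g^\uparrow+g^\downarrow$ extends $u$, and each step multiplies the energy by at most a constant.
\end{proof}

\subsection{Extension from the interior domain}

The two halves of $\Omega$ touch along $\Sigma$. The main point is a Hardy inequality showing that the holes force the two halves of a function to agree there.

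\begin{proposition}\label{Prop:Interior}
The domain~\eqref{Eq:Omega} satisfies $M(\Omega^+)<\infty$.
\end{proposition}

\begin{proof}
Let $u\in L^{1,2}(\Omega)$. Let $v^\uparrow$ and $v^\downarrow$ be the least energy extensions of $u|_{\Omega^\uparrow}$ and $u|_{\Omega^\downarrow}$. Set
\[
w:=v^\uparrow-v^\downarrow,\qquad\gamma:=\one_\Omega|\nabla u|^2+|\nabla v^\uparrow|^2+|\nabla v^\downarrow|^2,
\]
so that $\int\gamma\le C\int_\Omega|\nabla u|^2$. Fix a ball $B$ containing $\overline\Omega\cup Q_0$. We claim that
\begin{equation}\label{Eq:Hardy}
\int_B\frac{w^2}{\delta^2}\le C\int_{\R^n}\gamma.
\end{equation}

Let $w_Q$ be the mean of $w$ on $R_Q$, and define $s_j,e_j\ge0$ by
\[
s_j^2:=\sum_{Q\in\mathcal Q_j}\ell_Q^{n-2}w_Q^2,\qquad e_j^2:=\sum_{Q\in\mathcal Q_j}\int_{R_Q}\gamma.
\]
Since $n\ge3$, the inequalities of Hardy and Poincar\'e on $R_{Q_0}$ give, after scaling,
\begin{equation}\label{Eq:LocalHardy}
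\int_{R_Q}\frac{|w-w_Q|^2}{|x-a_Q|^2}\le C\int_{R_Q}\gamma.
\end{equation}
Each of the functions $u-v^\uparrow$ and $u-v^\downarrow$ vanishes on a fixed proportion of $b_Q$. Poincar\'e's inequality thus gives $r_Q^{-2}\int_{b_Q}w^2\le C\int_{b_Q}\gamma$. With~\eqref{Eq:LocalHardy}, we get $r_Q^{n-2}w_Q^2\le C\int_{R_Q}\gamma$, hence
\begin{equation}\label{Eq:Apriori}
s_j\le C(j+4)^{\frac{n-2}2}e_j.
\end{equation}
If $Q'$ is a child of $Q$, Poincar\'e's inequality on the interior of $\overline{R_Q\cup R_{Q'}}$ gives
\[
\ell_{Q'}^{n-2}|w_Q-w_{Q'}|^2\le C\int_{R_Q\cup R_{Q'}}\gamma.
\]
The sum of $\ell_{Q'}^{n-2}$ over the children of $Q$ is $\beta\ell_Q^{n-2}$. By Minkowski's inequality,
\[
\beta^{1/2}s_j\le s_{j+1}+C(e_j+e_{j+1}).
\]
We iterate this estimate. By~\eqref{Eq:Apriori}, $\beta^{-m/2}s_{j+m}\to0$ as $m\to\infty$, so that $s_j\le C\sum_{i\ge0}\beta^{-i/2}e_{j+i}$. Young's inequality for convolutions gives $\sum_js_j^2\le C\int\gamma$. By~\eqref{Eq:Delta} and~\eqref{Eq:LocalHardy},
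\[
\int_{Q_0}\frac{w^2}{\delta^2}\le C\sum_Q\Big(\int_{R_Q}\gamma+\ell_Q^{n-2}w_Q^2\Big)\le C\int\gamma.
\]
Finally, $\delta\ge c$ outside $Q_0$, and $\int_Bw^2\le C\int\gamma+Cs_0^2$. This proves~\eqref{Eq:Hardy}.

Let $\chi:=\min(1,\max(0,\frac12+x_n/\delta))$. This function is locally Lipschitz off $\Sigma$, with $|\nabla\chi|\le2/\delta$. Since $\delta(x)^2=\delta(x')^2+x_n^2$, it equals $1$ on $\Omega^\uparrow$ and $0$ on $\Omega^\downarrow$. Let $\zeta\in C_c^\infty(B)$ be equal to $1$ on $\Omega$. By~\eqref{Eq:Hardy}, $\zeta\chi w\in H^1(\R^n\setminus\Sigma)$. Almost every line parallel to a coordinate axis misses $\Sigma$, so $\zeta\chi w\in H^1(\R^n)$. The function $v:=v^\downarrow+\zeta\chi w$ has energy at most $C\int\gamma$ and equals $u$ on $\Omega^\uparrow\cup\Omega^\downarrow$.

It remains to correct $v$ in the holes. The function $u-v\in H^1(b_Q)$ vanishes on the double cone with vertex $a_Q$. Extend it to $2b_Q$ by inversion in $\partial b_Q$, which preserves that cone. Multiply the result by a cut-off supported in $2b_Q$, equal to $1$ on $b_Q$, with gradient at most $C/r_Q$. We obtain $g_Q\in H^1_0(2b_Q)$, equal to $u-v$ on $b_Q$ and to $0$ on $\Omega\setminus b_Q$. By Poincar\'e's inequality, $\|\nabla g_Q\|_{L^2}\le C\|\nabla(u-v)\|_{L^2(b_Q)}$. Since the balls $2b_Q$ are disjoint, $v+\sum_Qg_Q$ extends $u$ and has energy at most $C\int_\Omega|\nabla u|^2$.
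\end{proof}

\subsection{Blow-up of the extension constants of subdomains}

Let $U\subset\Omega$ be a domain, and consider the shells $S_Q:=B_Q\setminus\frac12\overline{B_Q}$. We say that $Q$ is \emph{active} for $U$ if $U$ meets each of the three open sets $b_Q$, $S_Q\cap\Omega^\uparrow$ and $S_Q\cap\Omega^\downarrow$. Let $\mathcal A(U)$ be the family of active cubes. Note that $|x_n|>\kappa\ell_Q/3$ on $S_Q\cap\Omega$.

\begin{lemma}\label{Lem:Finite}
If $U\Subset\Omega$, or if $U\subset\Omega$ is a uniform domain, then $\mathcal A(U)$ is finite.
\end{lemma}

\begin{proof}
Every point of $b_Q$ is within distance $2r_Q$ of $\bord$, which settles the first case. In the second case, constants are allowed to depend on $U$. Let $Q$ be active, and join a point of $U\cap S_Q\cap\Omega^\uparrow$ to a point of $U\cap S_Q\cap\Omega^\downarrow$ by a curve as in~\eqref{Eq:Uniform}. The curve crosses $\{x_n=0\}$ at a point $z$ of some ball $b_{Q'}$. We have $|z-a_Q|\le C\ell_Q$ and $2r_{Q'}\ge\dist(z,\partial U)\ge c\ell_Q$. If $Q'\ne Q$, then $a_Q\notin2B_{Q'}$, so $\kappa\ell_{Q'}\le|z-a_Q|$. In all cases,
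\[
\ell_{Q'}\le C\ell_Q\le C'r_{Q'}.
\]
By the definition of $r_{Q'}$, the generation of $Q'$ is bounded. The first inequality then bounds that of $Q$.
\end{proof}

\begin{lemma}\label{Lem:Active}
Let $U\subset\Omega$ be a domain with $|U|\ge2|B_1(0)|$ and $M(U)\le M<\infty$. If $\mathcal A(U)$ is finite, then $\sum_{Q\in\mathcal A(U)}\ell_Q^{n-2}$ is bounded by a constant depending only on $n$ and $M$.
\end{lemma}

\begin{proof}
Define $u:=\sgn x_n$ on $U\setminus\bigcup_QB_Q$. On $U\cap B_Q$, define $u$ as follows:
\begin{itemize}
\item if $Q$ is active, $u:=\max(-1,\min(1,2x_n/r_Q))$;
\item if $U$ misses $b_Q$, $u:=\sgn x_n$;
\item in the other cases, $u:=1$ if $U$ misses $S_Q\cap\Omega^\downarrow$, and $u:=-1$ if it does not (it then misses $S_Q\cap\Omega^\uparrow$).
\end{itemize}
In every case $u=\sgn x_n$ on $U\cap S_Q$. Hence $u$ is locally Lipschitz on $U$. Its gradient vanishes outside the balls $b_Q$ with $Q$ active, so $u$ has an extension $\bar u$ with
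\[
\int_{\R^n}|\nabla\bar u|^2\le CM^2\sum_{Q\in\mathcal A(U)}r_Q^{n-2}.
\]
Let $Q$ be active, and choose $x^+\in U\cap S_Q\cap\Omega^\uparrow$ and $x^-\in U\cap S_Q\cap\Omega^\downarrow$. The balls $B_{\kappa\ell_Q/8}(x^\pm)$ lie in $2B_Q\cap\{\pm x_n>r_Q/2\}$, so $u=\pm1$ on their intersections with $U$. By Lemma~\ref{Lem:Density}, those intersections have measure at least $cM^{-n}\ell_Q^n$. Poincar\'e's inequality then gives $\int_{2B_Q}|\nabla\bar u|^2\ge cM^{-n}\ell_Q^{n-2}$. Since the balls $2B_Q$ are disjoint,
\[
\sum_{Q\in\mathcal A(U)}\ell_Q^{n-2}\le CM^{n+2}\sum_{Q\in\mathcal A(U)}\Big(\frac{r_Q}{\ell_Q}\Big)^{n-2}\ell_Q^{n-2}.
\]
Beyond some generation $j_0=j_0(n,M)$, we have $CM^{n+2}(r_Q/\ell_Q)^{n-2}\le\frac12$. The sums being finite, the corresponding terms can be absorbed in the left-hand side. By~\eqref{Eq:Beta}, the other terms add up to at most $CM^{n+2}\sum_{j\le j_0}\beta^j$.
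\end{proof}

\begin{theorem}[No inner approximation with uniformly bounded extensions]\label{Th:Counter}
For every $n\ge3$, the bounded domain $\Omega$ defined by~\eqref{Eq:Omega} is two-sided admissible. Let $\Omega_k\subset\Omega$ be domains with $|\Omega\setminus\Omega_k|\to0$, each of which is either uniform (for instance Lipschitz) or relatively compact in $\Omega$. Then
\[
M(\Omega_k)\xrightarrow[k\to\infty]{}\infty.
\]
\end{theorem}

\begin{proof}
Admissibility follows from Propositions~\ref{Prop:Exterior} and~\ref{Prop:Interior}. Since $|\Omega\setminus\Omega_k|\to0$, any given cube is active for $\Omega_k$ when $k$ is large. By~\eqref{Eq:Beta}, $\sum_{Q\in\mathcal A(\Omega_k)}\ell_Q^{n-2}\to\infty$. In addition, $|\Omega_k|\ge2|B_1(0)|$ for $k$ large. By Lemmas~\ref{Lem:Finite} and~\ref{Lem:Active}, no subsequence of $(M(\Omega_k))$ is bounded.
\end{proof}

\begin{remark}
For this domain, the hypotheses of \cite[Theorem 4.30]{CRT} fail along every increasing sequence of Lipschitz two-sided admissible domains with union $\Omega$. Nevertheless, along each such sequence, Theorems~\ref{Th:Main} and~\ref{Th:NP} give the convergence of the layer potentials, Neumann-Poincar\'e operators and Calder\'on projectors. They also show that~\eqref{Eq:Interior} fails for some convergent data. By~\eqref{Eq:Spectrum}, the bottom of the spectrum of $\Kd_k$ tends to $-\frac12$, although $-\frac12\notin\sigma(\Kd)$. Along the non-monotone approximation of Theorem~\ref{Th:Approx}, by contrast, the spectra stay in a fixed compact subset of $(-\frac12,\frac12)$.
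\end{remark}

\end{document}
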